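\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}
\def\cG{\mathscr G}\def\cL{\mathscr L}\def\cR{\mathscr R}\def\cC{\mathscr C}\def\cK{\mathscr K}
\def\cm{\mathfrak m}\def\cp{\mathfrak p}\def\cb{\mathfrak b}\def\cg{\mathfrak g}\def\cs{\mathfrak s}
\def\Id{\mathrm{Id}}\def\jet{\mathrm{jet}}\def\di{\partial}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\title[Descent of equivalence of map-germs]{Descent of equivalence of map-germs, and a germ with a continuum of real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
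\begin{abstract}
Take two real-analytic map-germs whose complexifications are left-right equivalent by coordinate changes tangent to the identity. Kerner proved that they are equivalent over $\R$ if they are of finite singularity type. We show that this fails in general. For all $n\ge2$, $m\ge3$ there is a germ $(\R^n,o)\to(\R^m,o)$ with a continuum of inequivalent real forms, even if the complex coordinate changes must be tangent to the identity to a prescribed order.

We also prove that the unnecessary assumptions can be dropped in the following cases, for germs with arbitrary singularities and for the right, left, left-right and contact groups.
\begin{itemize}
\item Over complete valued fields of characteristic zero, analytic equivalence tangent to the identity descends along every valued extension, for all maps. The left-right equivalence for $\R\subset\C$ is the only exception.
\item Formal equivalence descends to every algebraically closed field, countable or not.
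\item In characteristic $p$, formal equivalence tangent to the identity descends from all extensions of $k$, for all these groups, exactly when $k$ has no finite extension of degree divisible by $p$.
\end{itemize}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\subsection{}
Let $f,\tilde f:X\to Y$ be formal or analytic map-germs over a field $k$. The germs $X,Y$ can be singular and can depend on parameters. Let $\cG$ be one of the groups $\cR,\cL,\cL\cR,\cC,\cK$ of Singularity Theory. Its subgroup $\cG^{(j)}$ consists of the elements with the same $j$-jet as the identity, so $\cG^{(0)}=\cG$. The definitions are in \S\ref{S.not}.

Given a field extension $k\subset K$, we say that $\cG^{(j)}$-equivalence \emph{descends from $K$ to $k$} if any two $k$-maps that are $\cG^{(j)}$-equivalent over $K$ are $\cG^{(j)}$-equivalent over $k$. The functions $\pm x^2$ show that $\cR$-equivalence does not descend from $\C$ to $\R$. Kerner \cite[Theorem 5.1]{Ker} established descent in two situations:
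\begin{enumerate}[\bf 1.]
\item $\operatorname{char}k=0$ and $j\ge1$;
\item $k$ is algebraically closed and $j\ge0$.
\end{enumerate}
For the groups $\cL,\cL\cR$ and maps that are not finitely determined, his theorem has two more assumptions.
\begin{itemize}
\item[(F)] An analytic map must be of finite singularity type, i.e.\ finite on its critical locus.
\item[(U)] In part 2, for formal or analytic maps, the field must be $\aleph_0$-complete. This admits uncountable algebraically closed fields and excludes $\bar\Q$.
\end{itemize}
They come from the versions of Artin approximation used in the proof, \cite{KerLR}, \cite{KerAP}. Left and left-right approximation fail for general analytic maps, by the examples of Gabrielov and Shiota, \cite{Gab}, \cite{Shi}. But this does not decide the descent question, where a convergent equivalence over $K$ is given from the start. Thus one asks whether (F), (U) and the restriction on the characteristic are needed.

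\subsection{The results}
In the analytic case of part 1 the answer depends on the field.
\begin{itemize}
\item {\bf Corollary \ref{C.main}.} \emph{Let $k$ be a complete valued field of characteristic zero, $k\subsetneq K$ a valued extension, and $j\ge1$. Analytic $\cG^{(j)}$-equivalence descends from $K$ to $k$, with no assumption on the maps, except in exactly one case: $\cG=\cL\cR$, $k=\R$, $K=\C$.}
\item {\bf Theorem \ref{T.real}.} \emph{For $n\ge2$, $m\ge3$ there is an analytic germ $f:(\R^n,o)\to(\R^m,o)$ such that, for every $j$, the real germs in the complex $(\cL\cR)^{(j)}$-orbit of $f$ represent $2^{\aleph_0}$ distinct real $\cL\cR$-orbits.}

The same germ shows that (F) cannot be dropped from part 2, e.g.\ for $\bar\Q\subset\C$.
\end{itemize}
In the formal case we remove (U) and extend part 1 to positive characteristic. By Theorem \ref{T.formal} and Corollary \ref{C.fields}:
\begin{itemize}
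\item \emph{$\cG^{(j)}$-equivalence, $j\ge0$, descends to every algebraically closed field.}
\item \emph{Let $\operatorname{char}k=p$, $j\ge1$, and let $K/k$ be a normal algebraic extension. Then $\cG^{(j)}$-equivalence descends if no element of $K$ has degree divisible by $p$ over $k$. For $\cR,\cL\cR,\cK$ this condition is also necessary.}
\item \emph{For these three groups and $j\ge1$, descent holds from all extensions of $k$ if and only if $k$ has no finite extension of degree divisible by $p$.}
\end{itemize}

\subsection{Remarks}
\begin{enumerate}[\bf i.]
\item The formal results use known tools. The stabilization argument that removes (U) appears in \cite{Zai} for jets over $\R$, and its conclusion is an instance of Deninger's theorem on torsors, \cite{Den}. The link between additive polynomials and extensions of degree divisible by $p$ goes back to Whaples, \cite{Wha}. Over non-archimedean fields we use the fact that a map close to the identity has a convergent logarithm, as in the Bell--Poonen theorem, \cite{Poo}.

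\item The germ of Theorem \ref{T.real} is obtained from a map of Osgood's type by a divergent change of the target, in the spirit of \cite{Gab}. That change is built by successive conjugations, following the idea of Anosov and Katok, \cite{AK}. Compare P\'erez-Marco's germs with uncountably many symmetries, \cite{PM}. Algebraic varieties with infinitely many, and with uncountably many, real forms were constructed in \cite{Les} and \cite{Bot}.

\item We work with the filtration by powers of the maximal ideal, and with extensions of base rings induced by field extensions. Part 1 of \cite[Theorem 5.1]{Ker} also allows other filtrations and faithfully flat ring extensions, which we do not treat. We leave open whether (F) is needed for $\cL\cR$ over a complete non-archimedean field when $j=0$ or $\operatorname{char}k>0$.
\end{enumerate}

\section{Notations and conventions}\label{S.not}
\subsection{Germs and maps}
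We use multivariables $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_m)$ and a possibly empty tuple of parameters $t$. Put $w=(t,x,y)$ and $\cm=(w)$. The ring $\mathcal O_w$ is $k[\![w]\!]$ in the formal case and $k\{w\}$ in the analytic case, and similarly for other sets of variables. In the analytic case $k$ has a non-trivial absolute value, and that of $K$ extends it.

The germs $X,Y$ are given by proper ideals $J_X\subset\mathcal O_{t,x}$ and $J_Y\subset\mathcal O_{t,y}$. To work over a base ring $\mathcal O_t/\mathfrak a$, one includes $\mathfrak a$ in both ideals. A map $X\to Y$ is a tuple $f\in\mathcal O_{t,x}^{m}$, taken modulo $J_X$, with $f(o)=0$ and $q(t,f)\in J_X$ for all $q\in J_Y$. Its graph has the ideal $\Gamma_f=(J_X,y-f)\subset\mathcal O_w$.

\subsection{The groups}
We present the elements of $\cG$ by ambient coordinate changes, cf.\ \cite[\S3.1]{Ker}:
\[g(t,x,y)=(t,\Psi(t,x),\Phi(t,x,y)).\]
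\begin{itemize}
\item For $\cL\cR$ the tuple $\Phi$ does not depend on $x$, and $g^*$ preserves the ideals $I_1=(J_X)$, $I_2=(J_Y)$. The subgroups $\cR$ and $\cL$ are given by $\Phi=y$ and by $\Psi=x$.
\item For $\cK$ one has $\Phi(t,x,0)=0$, and $g^*$ preserves $I_1=(J_X)$, $I_2=(J_X,J_Y)$. The subgroup $\cC$ is given by $\Psi=x$.
\item For $\cG^{(j)}$ one adds the condition $g\equiv\Id\bmod\cm^{j+1}$.
\end{itemize}
Fix $\cG$ and $j$. Call a coordinate change \emph{admissible} if it satisfies those of the conditions above that do not involve $I_1,I_2$. This only restricts the monomials in $g-\Id$. Put $\tilde I_1=I_1$, $\tilde I_2=I_2$, $I_3=\Gamma_f$, $\tilde I_3=\Gamma_{\tilde f}$. An equivalence $\tilde f=gf$ is then an admissible $g$ with $g^*\tilde I_\alpha=I_\alpha$ for $\alpha=1,2,3$.

\subsection{Equivalences with coefficients in an algebra}\label{S.coef}
Take an ideal $I\subset\mathcal O_w$ and a $k$-vector space $A$. Let $I_A\subset A[\![w]\!]$ be the set of series whose $d$-jet lies in $A\otimes_k\jet_d(I)$ for every $d$. By Krull's intersection theorem, $I_K=I\cdot K[\![w]\!]$, and in the analytic case $I_K\cap K\{w\}=I\cdot K\{w\}$.

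Membership in $I_A$ is a system of $k$-linear equations, each in finitely many coefficients. So $I_B\cap A[\![w]\!]=I_A$ for $A\subset B$. Also, if a family of linear functionals $\lambda:A\to k$ separates points, then
\begin{equation}\label{E.test}
h\in I_A\iff\lambda(h)\in I_k\ \text{ for all }\lambda\text{ in the family}.
\end{equation}

For a commutative $k$-algebra $A$, let $T(A)$ be the set of admissible formal coordinate changes over $A$ with $g^*\tilde I_{\alpha,A}=I_{\alpha,A}$ for all $\alpha$. Let $S(A)$ be the group defined in the same way for $\tilde f=f$. Both are functorial in $A$, being given by polynomial equations over $k$ in the coefficients of $g^{\pm1}$. For each $g\in T(A)$ one has $T(A)=g\cdot S(A)$.

\subsection{The exponential and the logarithm}\label{S.exp}
Let $\operatorname{char}k=0$ and $j\ge1$. We identify a vector field $\xi$ with the tuple $\xi(w)$, and call it admissible if $\Id+\xi$ is. Let $\cs(A)$ be the $A$-module of admissible formal vector fields preserving all the $I_{\alpha,A}$.

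The formal maps $\exp$ and $\log$ are inverse bijections between $\cs(A)$ and $S(A)$. Indeed, apart from the order of vanishing, each defining condition reads $(g^*-1)W\subseteq W'$, resp.\ $\xi W\subseteq W'$, for $\cm$-adically closed subspaces $W'\subseteq W$ of $A[\![w]\!]$. Such conditions pass through the series $\exp$ and $\log$.

\section{Artin approximation and non-archimedean estimates}
\subsection{Artin approximation}
\begin{Theorem}[\cite{Art}, {\cite[Theorem 1.1]{DL}}]\label{T.Artin}
Let $k$ be a complete valued field and $F\in k\{w,v\}^r$. Suppose $F(w,\hat v(w))=0$ for a formal tuple $\hat v$ with $\hat v(o)=0$. Then for each $d$ there is a convergent solution with the same $d$-jet as $\hat v$.
\end{Theorem}
This applies also to conditions $F(w,v(w))\in I$, for an ideal $I\subset k\{w\}$. One takes the coefficients of the generators of $I$ as further unknowns.

\subsection{Banach spaces of countable type}
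In the rest of this section $k$ is complete and non-archimedean. A Banach space is \emph{of countable type} if it has a dense subspace of at most countable dimension.
\begin{Theorem}[{\cite[Theorem 3.16]{vR}}]\label{T.vR}
Every closed subspace of a Banach space of countable type is the image of a projection of norm at most $2$.
\end{Theorem}
Applying this to lines, we see that continuous functionals separate the points of such a space.

\subsection{Coordinate changes close to the identity}\label{S.small}
Let $\operatorname{char}k=0$ and $j\ge1$. Choose $C\ge1$ with $|1/l!|\le C^{l-1}$ for all $l\ge1$. One can take $C=|p|^{-1/(p-1)}$ if the residue characteristic is $p>0$, and $C=1$ otherwise. Put $\epsilon=1/(4C)$.

For a commutative Banach $k$-algebra $A$, let $\cg_A$ be the space of admissible vector fields whose coefficients lie in $A$ and tend to zero. The norm of a series is the largest norm of its coefficients. Put $U_A=\{\Id+\eta\mid\eta\in\cg_A,\ \|\eta\|\le\epsilon\}$.

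\begin{Lemma}\label{L.small}
The set $U_A$ is a group, and $\exp$ maps $\{\xi\in\cg_A\mid\|\xi\|\le\epsilon\}$ bijectively onto it. For $g\in U_A$ and $\|\xi\|\le\epsilon$ one has
\begin{equation}\label{E.small}
\|g\circ\exp\xi-g-\xi\|\le\tfrac14\|\xi\|.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\varphi$ be a series with coefficients tending to zero, and $h\in U_A$. The ultrametric inequality gives $\|\varphi\circ h-\varphi\|\le\|\varphi\|\cdot\|h-\Id\|$ and $\|\xi\varphi\|\le\|\xi\|\cdot\|\varphi\|$. So $U_A$ is closed under composition, and the series for $\log h^*$ and $\exp\xi$ converge in the operator norm. Moreover $\|\log h\|\le\|h-\Id\|$ and $\|\exp\xi-\Id-\xi\|\le C\|\xi\|^2$. This proves the first statement, with $h^{-1}=\exp(-\log h)$.

For $g=\Id+\eta$ and $h=\exp\xi$, write $g\circ h-g-\xi=(h-\Id-\xi)+(\eta\circ h-\eta)$. Both terms have norm at most $\|\xi\|/4$.
\end{proof}

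\section{A germ of Osgood type and its symmetries}\label{S.germ}
In this section $(s,u)$ are coordinates on $(\C^2,o)$ and $(s,y,z)$ are coordinates on $(\C^3,o)$. A family $H$ of maps of the $(y,z)$-plane, with parameter $s$, is identified with the map $(s,H)$. A \emph{symmetry} of a germ $f$ is a pair of coordinate changes with $\Phi\circ f=f\circ\Psi$. For a function $a$ put
\[L_a(y,z)=(e^{sa}y,\ e^az),\qquad\tau_a(s,u)=(s,\ u+a).\]
Call a formal coordinate change \emph{diagonal} if
\begin{equation}\label{E.diag}
\Phi=(s,\ \mu_1y+\cdots,\ \mu_2z+\cdots),\qquad\mu_1,\mu_2\in1+s\C[\![s]\!],
\end{equation}
where the dots lie in $(y,z)^2$. The diagonal changes form a group, on which $\mu_1,\mu_2$ are multiplicative.

We construct a germ that has a formal symmetry $(\tau_a,\Phi_a)$ for every $a\in s\C[\![s]\!]$. Convergence of $\Phi_a$ will force the values of $a$ at a sequence of points $r_\nu\to0$ into prescribed discrete subgroups of $i\R$.

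\subsection{The formal model}
\begin{Lemma}\label{L.model}
Let $c\in s+s^2\C[\![s]\!]$ and $\phi(s,u)=(s,\ se^{su},\ ce^u)$.
\begin{enumerate}[\bf 1.]
\item The homomorphism $\phi^*:\C[\![s,y,z]\!]\to\C[\![s,u]\!]$ is injective.
\item For every formal symmetry $(\Psi,\Phi)$ of $\phi$, the change $\Phi$ is diagonal and $\Phi^*y\in(y)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
After rescaling $z$ by the unit $c/s$ we can assume $c=s$.

{\bf Step 1.} Factor $\phi^*$ through $\C[\![s,v,z]\!]$, by $y\mapsto s(1+v)$ and then $v\mapsto e^{su}-1$, $z\mapsto se^u$. The first map is injective, and its image lies in $\C[v][\![s,z]\!]$. The second sends a series with lowest homogeneous part $P_d$ to $s^dP_d(1,u,e^u)+O(s^{d+1})$. It is injective because $u,e^u$ are algebraically independent. This proves part 1.

Identify $\C[\![s,y,z]\!]$ with its image $R\subset\C[\![s,u]\!]$. We claim that $u\notin\operatorname{Frac}R$. If $Pu=Q$ with $P,Q\in R$, $P\ne0$, then $P\log(1+v)=sQ$ in $\C[\![s,v,z]\!]$. Comparing the coefficients of a suitable monomial in $s,z$ shows that $\log(1+v)$ is rational, which is false.

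{\bf Step 2.} The derivation $\di_u$ acts on $R$ as $sy\di_y+z\di_z$. We claim that every $\C$-derivation $\xi$ of $\C[\![s,u]\!]$ preserving $R$ lies in $R\di_u$. One has
\[\frac{\xi(z)}z=\frac{\xi(s)}s+\xi(u),\qquad\frac{\xi(y)}y=\frac{\xi(s)}s+u\,\xi(s)+s\,\xi(u).\]
Thus $\xi(u)$ and $u\,\xi(s)$ lie in $\operatorname{Frac}R$, and Step 1 gives $\xi(s)=0$. Then $z\,\xi(y)=sy\,\xi(z)$. By unique factorization in $R$ we get $\xi(u)=\xi(z)/z\in R$.

{\bf Step 3.} The automorphism $\psi=\Psi^*$ preserves $R$ and acts on it as $\Phi^*$. By Step 2, $\psi\di_u\psi^{-1}=\lambda\di_u$ for a unit $\lambda\in R$. Hence $\psi$ preserves $\ker\di_u=\C[\![s]\!]$, and so the ideal $(s)$. It also preserves the ideal generated by $\di_uR$, which is $(sy,z)=(s,z)\cap(y,z)$. Only one of these two primes contains $s$, so $\psi$ preserves $\cp=(y,z)$.

Consider the action of $\lambda\di_u$ on the free $\C[\![s]\!]$-module $\cp/\cp^2$. In the basis $y,z$ it is $\operatorname{diag}(s\lambda_0,\lambda_0)$, where $\lambda_0=\lambda(s,0,0)$. In the basis $\psi(y),\psi(z)$ it is $\operatorname{diag}(\psi(s),1)$. Therefore $\lambda_0=1$, $\psi(s)=s$, and $\psi(y)\equiv\mu_1y$, $\psi(z)\equiv\mu_2z$ modulo $\cp^2$, with $\mu_1,\mu_2\in\C[\![s]\!]$.

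Now $\psi(y)=se^{s\psi(u)}$, $\psi(z)=se^{\psi(u)}$ and $\cp^2\subset s^2\C[\![s,u]\!]$. Dividing by $s$ and evaluating at the origin gives $\mu_1(0)=\mu_2(0)=1$.

Finally, the series $P=\psi(y)|_{y=0}\in\C[\![s,z]\!]$ satisfies $\lambda|_{y=0}\cdot z\di_zP=sP$. If $P\neq0$, its lowest term $P_l(s)z^l$ satisfies $(l-s)P_l=0$, which is impossible. So $\psi(y)\in(y)$.
\end{proof}

\subsection{The construction}
We shall choose integers $2=N_0<q_1<N_1<q_2<N_2<\cdots$, distinct rational numbers $r_\nu\in(0,2/q_\nu)$, and functions $\beta_\nu,\gamma_\nu\in\Q(s)$ whose poles in $\C$ lie in $\Q\cap(0,1)$. They define the shears
\[h_\nu(y,z)=(y,\ z-\beta_\nu y^{q_\nu}),\qquad h'_\nu(y,z)=(y+\gamma_\nu z^{N_\nu},\ z).\]
Put
\[H_\nu=h_1\circ h_1'\circ\cdots\circ h_\nu\circ h_\nu',\qquad c_\nu=s+\sum_{l\le\nu}\beta_ls^{q_l},\qquad\omega_\nu=s^\nu\prod_{l<\nu}(s-r_l).\]
Let $\Lambda_\nu$ be the set of functions $a(s)$, holomorphic for $|s|<1$ and continuous for $|s|\le1$, such that
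\[a(0)=0,\qquad|a|\le1,\qquad(N_l-r_l)\,a(r_l)\in2\pi i\Z\ \text{ for }1\le l\le\nu.\]
Put $\Lambda=\bigcap_\nu\Lambda_\nu$.

\begin{Lemma}\label{L.constr}
The choices can be made so that:
\begin{enumerate}[\bf 1.]
\item $\gamma_\nu$ has a pole at $r_\nu$, while $\beta_1,\dots,\beta_\nu,\gamma_1,\dots,\gamma_{\nu-1}$ are regular there;
\item $(N_\nu-1)\,|\omega_\nu(r_\nu)|\ge2\pi\cdot8^\nu$;
\item the maps $H_\nu(se^{su},c_\nu e^u)$ are holomorphic and converge uniformly for $|s|,|u|<1$;
\item for $a\in\Lambda$, the maps $H_\nu L_aH_\nu^{-1}$ are holomorphic and converge uniformly for $|s|,|y|,|z|<1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Start from $H_0=\Id$, $c_0=s$, and add one shear at a time. Let $H,c$ be the current data, and let $Z$ be the finite set of poles of the functions chosen so far. The maps in parts 3 and 4 have the form $H(P)$, with
\[P=(se^{su},ce^u),\qquad\text{resp.}\qquad P=L_aH^{-1}.\]
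Each new shear will replace $H(P)$ by $H(P+\delta\rho E)$. Here $\delta\in\Q$ and $\rho=\prod_{\zeta\in Z}(s-\zeta)^M$. The vector $E$, given below, does not depend on $M,\delta$ and has no poles in $\{|s|\le1\}\setminus Z$. The orders of the poles of $P,E$ at $Z$, and their sizes for $|s|=1$, $|u|,|y|,|z|\le1$, are bounded independently of $a$.

The difference $H(P+\delta\rho E)-H(P)$ equals $\delta\rho$ times a polynomial in $\delta\rho$, $P$, $E$ and the coefficients of $H$. So we can fix $M$ such that this difference has no poles, for all $\delta$ and $a$. On $|s|=1$ it is $O(\delta)$, uniformly in $a$. The maximum principle in $s$ gives
\begin{equation}\label{E.pert}
|H(P+\delta\rho E)-H(P)|\le2^{-\nu}\quad\text{on the unit polydisc, for all small }\delta,
\end{equation}
again uniformly in $a$.

\begin{itemize}
\item \emph{The shear $h_\nu$.} Take $q=q_\nu>N_{\nu-1}$ with $1/q\notin Z$, and put $\beta_\nu=\delta\rho/(1-qs)$. We replace $H,c$ by $Hh_\nu$, $c_\nu=c+\beta_\nu s^q$. A direct computation gives
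\[E=\Big(0,\ \frac{e^u-e^{qsu}}{1-qs}\,s^q\Big),\qquad\text{resp.}\qquad E=\Big(0,\ \frac{e^a-e^{qsa}}{1-qs}\,(y\circ H^{-1})^q\Big),\]
where $a\in\Lambda_{\nu-1}$. Both are regular at $s=1/q$. Fix $M$ as above. For a rational $r\ne1/q$ near $1/q$, set
\[\delta=-\frac{(1-qr)\,c(r)}{\rho(r)\,r^q}.\]
Then $c_\nu(r)=0$, and $\delta\to0$ as $r\to1/q$. Choose $r=r_\nu\in(0,2/q)\setminus Z$ so close to $1/q$ that \eqref{E.pert} holds. Update $H,c,Z$. We still have $r\notin Z$.

\item \emph{The shear $h'_\nu$.} Take $N=N_\nu>q_\nu$ satisfying part 2. Put $\gamma_\nu=\delta\rho/(s-r)$, with new $\delta$ and $\rho$. We replace $H$ by $Hh'_\nu$ and keep $c$. Now
\[E=\Big(\frac{c^Ne^{Nu}}{s-r},\ 0\Big),\qquad\text{resp.}\qquad E=\Big(\frac{e^{Na}-e^{sa}}{s-r}\,(z\circ H^{-1})^N,\ 0\Big).\]
The first vector is regular at $r$ because $c(r)=0$. The second is regular at $r$ for $a\in\Lambda_\nu$. Fix $M$, and then $\delta\ne0$ such that \eqref{E.pert} holds.
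\end{itemize}
Parts 1 and 2 hold by construction. Parts 3 and 4 follow by summing \eqref{E.pert}.
\end{proof}

Since $q_\nu,N_\nu\to\infty$, there are formal limits $\hat H=\lim H_\nu$ and $\hat c=\lim c_\nu\in s+s^2\Q[\![s]\!]$. The change $\hat H$ has rational Taylor coefficients and is diagonal, with $\mu_1=\mu_2=1$. Let $\phi$ be the model of Lemma \ref{L.model} for $c=\hat c$, and define
\begin{equation}\label{E.f}
f=\hat H\circ\phi,\qquad\Phi_a=\hat HL_a\hat H^{-1}\quad\text{for }a\in s\C[\![s]\!].
\end{equation}
For the sequences in Lemma \ref{L.constr}, the Taylor series of the uniform limit is the formal limit. Hence:
\begin{itemize}
\item $f$ converges and has rational coefficients;
\item $\Phi_a$ converges for $a\in\Lambda$;
\item $\Phi_a\circ f=f\circ\tau_a$, and $\Phi_a$ is diagonal, with $(\mu_1,\mu_2)=(e^{sa},e^a)$;
\item if $a\in(s^{j+1})$ then $\Phi_a\equiv\Id\bmod s^{j+1}$.
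\end{itemize}

\subsection{The convergent symmetries}
A bar over a series denotes conjugation of its coefficients.
\begin{Lemma}\label{L.sym}
For every formal symmetry $(\Psi,\Phi)$ of $f$ the change $\Phi$ is diagonal. If $\Phi$ converges, then
\begin{equation}\label{E.res}
\mu_1(r_\nu)=\mu_2(r_\nu)^{N_\nu}\quad\text{for all large }\nu,
\end{equation}
and $\mu_2\bar\mu_2=1$.
\end{Lemma}
\begin{proof}
The pair $(\Psi,\hat H^{-1}\Phi\hat H)$ is a symmetry of $\phi$. By Lemma \ref{L.model}, $\Phi$ is diagonal, and the $y$-component of $\hat H^{-1}\Phi\hat H$ is divisible by $y$.

Suppose $\Phi$ converges. Its coefficients as a series in $y,z$ are then holomorphic on a common disc $D$ around $s=0$. We compute with series in $y,z$ whose coefficients are meromorphic on $D$.

Take $\nu$ with $r_\nu\in D$. Put $N=N_\nu$, $H=H_{\nu-1}h_\nu$ and $\Phi'=H^{-1}\Phi H$. Then $\Phi'$ is diagonal with the same $\mu_1,\mu_2$, and its coefficients are regular at $r_\nu$. Since $q_{\nu+1}>N$,
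\[\hat H^{-1}\Phi\hat H\equiv(h'_\nu)^{-1}\Phi'h'_\nu\mod(y,z)^{N+1}.\]
The coefficient of $z^N$ in the $y$-component of the right side is $\chi+\gamma_\nu(\mu_1-\mu_2^N)$, where $\chi$ is the same coefficient of $\Phi'$. This meromorphic function has zero Taylor series at $s=0$, so it vanishes on $D$. At $r_\nu$ the function $\chi$ is regular and $\gamma_\nu$ has a pole. This gives \eqref{E.res}.

As $|\omega_\nu(r_\nu)|\le r_\nu^\nu$, Lemma \ref{L.constr} gives $1/N_\nu\le r_\nu^\nu$. By \eqref{E.res}, $\log|\mu_2(r_\nu)|=O(r_\nu^\nu)$. So the real-analytic function $\log(\mu_2\bar\mu_2)$ vanishes to infinite order at $0$, and is zero.
\end{proof}

\section{Equivalence over $k$ and over its extensions}
\subsection{Formal maps}
\begin{Theorem}\label{T.formal}
Let $k\subset K$ be a field extension.
\begin{enumerate}[\bf 1.]
\item If $k$ is algebraically closed, then formal $\cG^{(j)}$-equivalence descends from $K$ to $k$ for all $j\ge0$.
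\item Let $j\ge1$, and suppose that $K/k$ is normal algebraic or that $K\supseteq\bar k$. Formal $\cG^{(j)}$-equivalence descends if $\operatorname{char}k=0$, or if $\operatorname{char}k=p$ and
\begin{equation}\label{E.p}
\text{no element of $K$ is algebraic over $k$ of degree divisible by $p$.}
\end{equation}
\item Let $j,K$ be as in part 2 and $\operatorname{char}k=p$. If \eqref{E.p} fails, then there are two polynomials $(k^2,o)\to(k,o)$ that are $\cR^{(j)}$-equivalent over $K$, by a polynomial change, but are not formally $\cK$-equivalent over $k$.
\end{enumerate}
\end{Theorem}
The case $\operatorname{char}k=0$ of part 2 is due to Kerner.
\begin{proof}
We use the notations of \S\ref{S.coef}. In parts 1 and 2 we have $T(K)\ne\emptyset$, and must show that $T(k)\ne\emptyset$.

{\bf 1.} The $d$-jets of admissible changes over $k$ form an algebraic group. Let $T_d$ be its closed subset given by $g^*\jet_d(\tilde I_\alpha)=\jet_d(I_\alpha)$, $\alpha=1,2,3$. Let $S_d$ be the closed subgroup defined in the same way for $\tilde f=f$. The equations of $T_d$ are solvable over $K$, so $T_d\ne\emptyset$ by the Nullstellensatz. Thus $T_d$ is a coset of $S_d$.

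A homomorphism of algebraic groups over $k=\bar k$ has closed image. Hence the images of $T_l$ in $T_d$, for $l\ge d$, form a decreasing sequence of non-empty closed sets. It stabilizes at a set $T'_d$. The sets $T'_{d+1}$ and $T'_d$ are images of the same $T_l$ for large $l$, so the truncation $T'_{d+1}\to T'_d$ is onto. Therefore $T(k)=\varprojlim T_d$ is non-empty.

{\bf 2.} If $K\supseteq\bar k$, part 1 lets us replace $K$ by $\bar k$. So $K/k$ is normal algebraic. By the assumption it is Galois, and the degree of each finite subextension is invertible in $k$.

Suppose the $d$-jet of $g\in T(K)$ is defined over $k$. This holds for $d=j$. Denote homogeneous parts by subscripts, and put
\[W=\{h_{d+1}\mid h\in S(K),\ \jet_dh=\Id\}.\]
For such $h$ we have $(gh)_{d+1}=g_{d+1}+h_{d+1}$, as the linear part of $g$ is the identity. Likewise $W$ is an additive group. It is a vector space over the prime field. This is automatic in characteristic $p$, and follows from \S\ref{S.exp} in characteristic zero.

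For $\sigma\in\operatorname{Gal}(K/k)$ we have $g^{-1}\sigma(g)\in S(K)$, so $\sigma(g_{d+1})-g_{d+1}\in W$. Take a finite Galois subextension $k'$ containing the coefficients of $g_{d+1}$. Then
\[\frac1{[k':k]}\sum_{\sigma\in\operatorname{Gal}(k'/k)}\sigma(g_{d+1})\ -\ g_{d+1}\in W.\]
For the corresponding $h$, the element $gh\in T(K)$ has the same $d$-jet as $g$, and its $(d+1)$-jet is defined over $k$. Iterating, we get a sequence that converges $\cm$-adically to an element of $T(k)$.

{\bf 3.} The field $K$ contains a finite normal extension $k'/k$ of degree divisible by $p$. We first find a monic additive polynomial $Q$ over $k$, and $c\in k$, such that $Q-c$ has a root $\theta\in k'$ but no root in $k$.
\begin{itemize}
\item If $k'/k$ is inseparable, then by normality it contains some $\theta\notin k$ with $\theta^p\in k$. Take $Q(v)=v^p$ and $c=\theta^p$.
\item Otherwise, let $\{\sigma\theta\}$ be a normal basis of $k'/k$. Put
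\[W=\Big\{\sum a_\sigma\,\sigma\theta\ \Big|\ a_\sigma\in\F_p,\ \sum a_\sigma=0\Big\},\qquad Q(v)=\prod_{\zeta\in W}(v-\zeta).\]
As $W$ is a finite Galois-stable subgroup, $Q$ is additive and defined over $k$. Since $\sigma\theta-\theta\in W$, we have $c:=Q(\theta)\in k$. The roots of $Q-c$ are the sums with $a_\sigma\in\F_p$ and $\sum a_\sigma=1$. A root in $k$ would have all $a_\sigma$ equal, which is impossible because $p$ divides $[k':k]$.
\end{itemize}
Consider the polynomials
\[F_c(x_1,x_2)=x_1^{(j+1)\deg Q}\big(Q(x_2/x_1^{j+1})-c\big)\]
and $F_0$. One has $F_c(x_1,x_2+\theta x_1^{j+1})=F_0$.

The polynomial $F_0$ vanishes on the line $x_2=0$. If $F_c$ were $\cK$-equivalent to it over $k$, then $F_c$ would vanish on a non-zero arc $(x_1(v),x_2(v))\in k[\![v]\!]^2$. Here $x_1(v)\ne0$, as $Q$ is monic. So $x_2/x_1^{j+1}$ would be a root of $Q-c$ in $k(\!(v)\!)$. But $k$ is algebraically closed in $k(\!(v)\!)$, a contradiction.
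\end{proof}

\subsection{Analytic maps over complete fields}
\begin{Theorem}\label{T.an}
Let $k$ be a complete valued field and $k\subset K$ a valued extension.
\begin{enumerate}[\bf 1.]
\item Let $\cG$ be one of $\cR,\cC,\cK,\cL$, and $j\ge0$. If formal $\cG^{(j)}$-equivalence descends from $K$ to $k$, then so does analytic $\cG^{(j)}$-equivalence.
\item Let $k$ be non-archimedean of characteristic zero, and $j\ge1$. Then analytic $\cG^{(j)}$-equivalence descends from $K$ to $k$ for all five groups.
\end{enumerate}
\end{Theorem}
For $\cR,\cC,\cK$, part 1 follows from the approximation results of \cite{KerAP}; we include the short argument. Part 2 uses no Artin approximation. There we single out one equivalence by a $k$-linear normalization, and its uniqueness forces it to be defined over $k$.

\begin{proof}[Proof of part 1]
An automorphism of a Noetherian ring that maps an ideal into itself maps it onto itself. So it suffices to impose inclusions of ideals. All approximations below are taken to an order larger than $j$, which preserves invertibility and the $j$-jet.

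For $\cK$, the formal equivalence over $k$ solves the system
\[\Phi\in(y),\qquad J_Y(t,\Phi)\subset(J_X,J_Y),\qquad J_X(t,\Psi)\subset\Gamma_f,\qquad\Phi-\tilde f(t,\Psi)\in\Gamma_f.\]
Theorem \ref{T.Artin} gives a convergent solution, in which $\Psi$ may depend on $y$. Substituting $y=f$ in $\Psi$ gives the required equivalence. For $\cR$ and $\cC$ one fixes $\Phi=y$, resp.\ $\Psi=x$.

For $\cL$, let $\Phi(t,y)$ be a convergent equivalence over $K$. Put
\[\cb=\{q\in k\{t,y\}\mid q(t,f)\in J_X\}\supseteq J_Y.\]
Let $A$ be the closed $k$-linear span of $1$ and the coefficients of $\Phi$ in the completion of $K$. Continuous functionals $\lambda:A\to k$ separate points. This follows from Theorem \ref{T.vR} in the non-archimedean case, and from $\dim A\le2$ in the archimedean case. Choose one, $\lambda_0$, with $\lambda_0(1)=1$. Put $\Phi_0=\lambda_0(\Phi)\in k\{t,y\}^m$.

The components of $\Phi(t,f)-\tilde f$ lie in $(J_X)_A$. Hence $\lambda(\Phi)(t,f)\equiv\lambda(1)\tilde f\bmod J_X$ for each $\lambda$. So the convergent tuple $\lambda(\Phi-\Phi_0)=\lambda(\Phi)-\lambda(1)\Phi_0$ has components in $\cb$. By \eqref{E.test}, $\Phi\equiv\Phi_0\bmod\cb_K$.

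Thus $\Phi_0$ defines a $k$-map $V(\cb)\to Y$, and $\Phi$ is an $\cL^{(j)}$-equivalence over $K$ from the inclusion $V(\cb)\subset Y$ to this map. Formal descent for this pair gives an admissible formal solution $\Phi'$ over $k$ of the system
\[\Phi'\equiv\Phi_0\bmod\cb,\qquad J_Y(t,\Phi')\subset J_Y.\]
Only the variables $t,y$ occur here, so Theorem \ref{T.Artin} gives a convergent solution. It satisfies $\Phi'(t,f)\equiv\Phi_0(t,f)\equiv\tilde f\bmod J_X$.
\end{proof}

\begin{proof}[Proof of part 2]
We use the notations of \S\ref{S.small}. We can assume that $K$ is complete. Let $g\in T(K)$ converge. Conjugate all the data by a homothety $w\mapsto\varpi w$, $\varpi\in k^\times$. This multiplies the terms of $g$ of degree $d$ by $\varpi^{d-1}$. So for small $\varpi$ we have $g\in U_K$ and $\|g-\Id\|\le\epsilon/2$.

Let $A\subset K$ be the closed $k$-subalgebra generated by the coefficients of $g$. Then $g\in T(A)\cap U_A$. Both $A$ and $A\hat\otimes_kA$ are of countable type.

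{\bf Step 1.} (A projection.) The space $\cg_k$ is of countable type, and $\cg_k\cap\cs(k)$ is closed in it. Take a projection $\Pi$ onto this subspace, with $\|\Pi\|\le2$.

For a Banach algebra $B$ of countable type, extend $\Pi$ to $\cg_B$ by $\Pi(\sum b_ee)=\sum b_e\Pi(e)$, where $e$ runs over the admissible monomial vector fields. The extension has norm at most $2$, and commutes with all continuous functionals $B\to k$. By \eqref{E.test}, it is a projection onto $\cg_B\cap\cs(B)$.

{\bf Step 2.} (Normalization.) Put $g_0=g$ and
\[\xi_l=\Pi(g_l-\Id),\qquad g_{l+1}=g_l\circ\exp(-\xi_l).\]
We have $\|\xi_0\|\le\epsilon$ and $\xi_{l+1}=\Pi(g_{l+1}-g_l+\xi_l)$. So \eqref{E.small} gives $\|\xi_{l+1}\|\le\frac12\|\xi_l\|$ and $\|g_{l+1}-g_l\|\le\|\xi_l\|$. By \S\ref{S.exp}, all $g_l$ lie in the closed set $T(A)\cap U_A$. They converge to an element $g_\infty$ of this set with $\Pi(g_\infty-\Id)=0$.

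{\bf Step 3.} (Uniqueness.) Let $B=A\hat\otimes_kA$. Let $g',g''\in T(B)\cap U_B$ be the images of $g_\infty$ under the two natural maps $A\to B$. Then $\Pi(g''-g')=0$. By \S\ref{S.exp} and Lemma \ref{L.small}, $g''=g'\circ\exp\xi$, with $\xi\in\cg_B\cap\cs(B)$ and $\|\xi\|\le\epsilon$. Hence
\[\|\xi\|=\|\Pi\xi\|=\|\Pi(g''-g'-\xi)\|\le\tfrac12\|\xi\|.\]
So $\xi=0$, and every coefficient $b$ of $g_\infty$ satisfies $b\otimes1=1\otimes b$. Apply $\lambda_0\otimes\Id$, where $\lambda_0:A\to k$ is continuous and $\lambda_0(1)=1$. We get $b=\lambda_0(b)\in k$. Thus $g_\infty$ is a convergent equivalence over $k$.
\end{proof}

\subsection{The left-right equivalence over subfields of $\C$}
\begin{Theorem}\label{T.real}
For all $n\ge2$, $m\ge3$ there is a convergent germ $f:(\R^n,o)\to(\R^m,o)$, with rational Taylor coefficients, such that the following holds for every $j\ge1$. All equivalences here are analytic.
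\begin{enumerate}[\bf 1.]
\item There are $2^{\aleph_0}$ real germs that are $(\cL\cR)^{(j)}$-equivalent to $f$ over $\C$, no two of which are $\cL\cR$-equivalent over $\R$.
\item Let $k\subset\C$ be a subfield stable under conjugation, and $\theta\in\R\setminus k$. There is a germ with rational coefficients that is $(\cL\cR)^{(j)}$-equivalent to $f$ over $\Q(\theta)$, but is not $\cL\cR$-equivalent to $f$ over $k$.
\end{enumerate}
\end{Theorem}
\begin{proof}
In Steps 1--3 we take $(n,m)=(2,3)$ and the germ \eqref{E.f}.

{\bf Step 1.} (The real forms.) Fix a sequence $\varepsilon_\nu\in\{0,1\}$, $\nu>j$. We construct a real function $b=\sum_{\nu>j}b_\nu\omega_\nu$, with $0\le b_\nu\le8^{-\nu}$, such that
\begin{equation}\label{E.parity}
(N_\nu-r_\nu)\,b(r_\nu)\equiv\pi\varepsilon_\nu\bmod2\pi\qquad\text{for all }\nu>j.
\end{equation}
Since $\omega_l(r_\nu)=0$ for $l>\nu$, the $b_\nu$ can be chosen successively. Indeed, by part 2 of Lemma \ref{L.constr}, the left side sweeps an interval of length at least $2\pi$ as $b_\nu$ runs over $[0,8^{-\nu}]$.

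On the closed unit disc $|\omega_\nu|\le2^\nu$, so the sum converges uniformly and $|b|\le1/3$. Also $b\in(s^{j+1})$, and $b(r_\nu)=0$ for $\nu\le j$. Therefore $2ib\in\Lambda$, and $\Phi_{2ib}$ converges. Define
\[f_b(s,u)=\tfrac12\big(f(s,u+ib(s))+f(s,u-ib(s))\big),\qquad\Theta_b=\tfrac12(\Id+\Phi_{2ib}).\]
The germ $f_b$ is real, and
\begin{equation}\label{E.fb}
f_b=\Theta_b\circ f\circ\tau_{-ib}.
\end{equation}
Both $\Theta_b$ and $\tau_{-ib}$ converge and are the identity modulo $s^{j+1}$. So $f_b$ is $(\cL\cR)^{(j)}$-equivalent to $f$ over $\C$. The change $\Theta_b$ is diagonal, with
\[\mu_1(\Theta_b)=e^{isb}\cos(sb),\qquad\mu_2(\Theta_b)=e^{ib}\cos b.\]

{\bf Step 2.} (They are distinct.) Let $b,b'$ correspond to sequences $\varepsilon,\varepsilon'$. Suppose $\Phi\circ f_b=f_{b'}\circ\Psi$ for real-analytic coordinate changes $\Phi,\Psi$. By \eqref{E.fb}, $\Xi=\Theta_{b'}^{-1}\Phi\Theta_b$ is the target part of a convergent symmetry of $f$. By Lemma \ref{L.sym}, $\Xi$ is diagonal, and hence so is $\Phi$.

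The series $\mu_1(\Phi),\mu_2(\Phi)$ are real and equal $1$ at the origin. So, for small real $s$,
\[\mu_1(\Xi)\in\R_{>0}\cdot e^{is(b-b')},\qquad\mu_2(\Xi)\in\R_{>0}\cdot e^{i(b-b')}.\]
Comparing the arguments of the two sides of \eqref{E.res}, we get
\[(N_\nu-r_\nu)(b-b')(r_\nu)\in2\pi\Z\quad\text{for all large }\nu.\]
By \eqref{E.parity}, $\varepsilon_\nu=\varepsilon'_\nu$ for all large $\nu$. There are $2^{\aleph_0}$ classes of sequences modulo eventual equality. This proves part 1.

{\bf Step 3.} (Part 2.) Put $a=\theta s^{j+1}$. The formal symmetry $\sigma=(\tau_a,\Phi_a)$ has coefficients in $\Q(\theta)\subset\R$, and its $j$-jet is the identity.

There is a formal element $\hat g\in(\cL\cR)^{(j)}$ over $\Q$ such that $g=\hat g\sigma$ converges. Indeed, the part of degree $d$ of $\hat g\sigma$ is the part of degree $d$ of $\hat g$, plus terms determined by $\sigma$ and the lower parts of $\hat g$. So the coefficients of $\hat g$ can be chosen in $\Q$, degree by degree, to make all coefficients of $g$ at most $1$ in absolute value. The germ $\tilde f=gf=\hat gf$ converges and has rational coefficients.

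Suppose $\tilde f=g'f$, with $g'$ convergent and defined over $k$. Then $(g')^{-1}\hat g$ is a formal symmetry of $f$ over $k$. Denote its invariant $\mu_2$ by $\kappa\in k[\![s]\!]$. The convergent symmetry $(g')^{-1}g=(g')^{-1}\hat g\,\sigma$ has $\mu_2=\kappa e^a$. Lemma \ref{L.sym} gives $e^{-2a}=\kappa\bar\kappa\in k[\![s]\!]$. So $\theta\in k$, a contradiction.

{\bf Step 4.} (Higher dimensions.) Replace each germ $F(s,u)$ above by $F^+(s,u,x')=(F(s,u),0)$, with $n-2$ new variables and $m-3$ zero components. Equivalences extend by the identity. Conversely, suppose $\Phi\circ F_1^+=F_2^+\circ\Psi$ for two of these germs.

Both $F_1,F_2$ are formally equivalent to $\phi$ over $\C$. So $F_1^*$ is injective, and $dF_2$ has generic rank $2$. By the injectivity, the last $m-3$ components of $\Phi$ vanish on $\C^3\times\{0\}$. Thus $\Phi$ restricts to a coordinate change $\Phi_0$ of $\C^3$.

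Let $\Psi_0$ be the first two components of $\Psi$. It is a submersion, and $F_2\circ\Psi_0=\Phi_0\circ F_1$ does not depend on $x'$. Differentiating in $x'$ and using the generic rank, we get $\di_{x'}\Psi_0=0$. So $(\Psi_0,\Phi_0)$ is an equivalence of $F_1$ and $F_2$, over the same field as $(\Psi,\Phi)$.
\end{proof}

\subsection{Corollaries and examples}
\begin{Corollary}\label{C.main}
Let $k$ be a complete valued field of characteristic zero, $k\subsetneq K$ a valued extension, and $j\ge1$. Analytic $\cG^{(j)}$-equivalence fails to descend from $K$ to $k$ if and only if $\cG=\cL\cR$, $k=\R$ and $K=\C$.
\end{Corollary}
\begin{proof}
The non-archimedean case is part 2 of Theorem \ref{T.an}. In the archimedean case the extension is $\R\subset\C$, by Ostrowski's theorem. There descent holds for $\cG\ne\cL\cR$, by Theorem \ref{T.formal} and part 1 of Theorem \ref{T.an}. It fails for $\cL\cR$ by Theorem \ref{T.real}.
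\end{proof}

\begin{Corollary}\label{C.fields}
Let $\operatorname{char}k=p$ and $j\ge1$. If $k$ has no finite extension of degree divisible by $p$, then formal $\cG^{(j)}$-equivalence descends to $k$ from every extension. For $\cG=\cR,\cL\cR,\cK$ the converse holds.
\end{Corollary}
\begin{proof}
Enlarge $K$ to its algebraic closure. Then \eqref{E.p} becomes the stated condition on $k$. Apply parts 2 and 3 of Theorem \ref{T.formal}, noting that for the functions of part 3 each of the three equivalences implies $\cK$-equivalence.
\end{proof}

\begin{Example}
\begin{enumerate}[\bf i.]
\item For $j\ge1$, formal $\cR^{(j)}$-equivalence descends from $\F_{q^d}$ to $\F_q$ if and only if $p\nmid d$. The counterexamples in positive characteristic in \cite{Ker} use imperfect fields. We see that perfectness does not suffice.

\item Analytic $(\cL\cR)^{(1)}$-equivalence descends from $\C_p$ to $\Q_p$, for all maps.

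\item Theorem \ref{T.formal} passes to any class of maps for which formal equivalence implies ordinary equivalence. In particular, (U) can be dropped for the analytic maps satisfying the remaining assumptions of \cite[Theorem 5.1]{Ker}, by the approximation statement \cite[Theorem 4.1]{Ker}.

\item In contrast, (F) cannot be dropped over algebraically closed fields. Apply part 2 of Theorem \ref{T.real} to $k=\bar\Q$ and $K=\C$. One can also take $k=k_0(i)$, for an uncountable real closed field $k_0\subsetneq\R$. Then $k$ even satisfies (U).

\item Under finiteness assumptions, \cite[\S5.3]{Ker} shows that equivalence over $k$ inside an orbit over $K$ is decided by a finite jet, and that a complex orbit contains finitely many real orbits. For $\R\subset\C$ both conclusions fail for the germ of Theorem \ref{T.real}, since $f_b\equiv f\bmod\cm^{j+1}$ and $j$ is arbitrary. By Theorem \ref{T.formal} all the germs $f_b$ are formally equivalent over $\R$, so no formal invariant distinguishes them.
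\end{enumerate}
\end{Example}

\begin{thebibliography}{99}
\bibitem{AK} D.~V.~Anosov, A.~B.~Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).
\bibitem{Bot} A.~Bot, \emph{A smooth complex rational affine surface with uncountably many real forms}, arXiv:2105.08044.
\bibitem{DL} J.~Denef, L.~Lipshitz, \emph{Ultraproducts and approximation in local rings. II}, Math. Ann. 253 (1980).
\bibitem{Den} C.~Deninger, \emph{A remark on the structure of torsors under an affine group scheme}, arXiv:1304.6216.
\bibitem{Gab} A.~M.~Gabrielov, \emph{Formal relations between analytic functions}, Funct. Anal. Appl. 5 (1971).
\bibitem{Ker} D.~Kerner, \emph{Equivalence of germs (of mappings and sets) over $k$ vs that over $K$}, arXiv:2504.10922.
\bibitem{KerLR} D.~Kerner, \emph{Results on left-right approximation for algebraic morphisms and for analytic morphisms of weakly finite singularity type}, arXiv:2310.01521.
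\bibitem{KerAP} D.~Kerner, \emph{Further results on Artin approximation, for group-actions on mapping-germs $\mathrm{Maps}(X,Y)$ and for quivers of maps}, arXiv:2504.03414.
\bibitem{Les} J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. 212 (2018).
\bibitem{PM} R.~P\'erez-Marco, \emph{Nonlinearizable holomorphic dynamics having an uncountable number of symmetries}, Invent. Math. 119 (1995).
\bibitem{Poo} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. 46 (2014).
\bibitem{vR} A.~C.~M.~van Rooij, \emph{Non-Archimedean functional analysis}, Marcel Dekker, 1978.
\bibitem{Shi} M.~Shiota, \emph{Relation between equivalence relations of maps and functions}, in: Real analytic and algebraic singularities, Pitman Res. Notes Math. 381, 1998.
\bibitem{Wha} G.~Whaples, \emph{Galois cohomology of additive polynomial and $n$-th power mappings of fields}, Duke Math. J. 24 (1957).
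\bibitem{Zai} D.~Zaitsev, \emph{Formal and finite order equivalences}, arXiv:0912.1869.
\end{thebibliography}
\end{document}
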